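\documentclass[11pt]{amsart}
\usepackage{amssymb,amsthm}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{remark}[theo]{Remark}
\newtheorem{question}[theo]{Question}

\newcommand{\HH}{\mathbb{H}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\renewcommand{\SS}{\mathbb{S}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\wt}{\widetilde}
\newcommand{\ov}{\overline}
\newcommand{\sca}[2]{\langle #1 | #2\rangle}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\OO}{O}
\DeclareMathOperator{\Ein}{Ein}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\arccosh}{arccosh}

\begin{document}

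\title[Regular representations are geometrically finite]{Regular representations of hyperbolic lattices are geometrically finite}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\Gamma$ be a torsion-free lattice in $\SO_0(1,p)$, $p\geq3$, cocompact or not. We prove that every faithful and discrete representation $\Gamma\to\OO(p,q+1)$ preserving an achronal $(p-1)$-sphere without antipodal points is extended geometrically finite. It is relatively Anosov exactly when the sphere is acausal. The cocompact case is due to Barbot (in anti-de Sitter geometry, $q=1$) and to Beyrer and Kassel. We also prove:

-- a necessary and sufficient version for all torsion-free relatively hyperbolic groups, and a finite volume version where relative hyperbolicity is part of the conclusion,

-- that every continuous deformation of the Fuchsian representation of $\Gamma$ which keeps unipotent elements unipotent is relatively Anosov.
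\end{abstract}

\maketitle

\section{Introduction}

Barbot proved in \cite{Ba07} that a faithful and discrete representation of a cocompact lattice of $\SO_0(1,p)$ into $\SO_0(2,p)$ is Anosov if it preserves an acausal $(p-1)$-sphere in the boundary of anti-de Sitter space. The theorem has since been extended to other groups \cite{BM}, to achronal spheres when the group is hyperbolic \cite{Ba15}, and to every signature \cite{DGK,BK}. All these results concern cocompact actions. The purpose of this paper is to remove cocompactness.

Let $V$ be a real vector space with a form $\sca{\cdot}{\cdot}$ of signature $(p,q+1)$, where $p\geq2$ and $q\geq1$, and let $G=\OO(p,q+1)$. Let $\HH^{p,q}$ be the quadric $\sca xx=-1$, and $\Ein$ its boundary, the space of isotropic rays. Anti-de Sitter space is the case $q=1$. We call a representation $\rho:\Gamma\to G$ \emph{regular} if it is faithful, discrete, and preserves an achronal $(p-1)$-sphere $\Lambda\subset\Ein$ with no pair of antipodal points. Such a sphere is fixed in each statement. \emph{Throughout, $\Gamma$ is torsion-free.} For a finitely generated linear group this holds after passing to a subgroup of finite index.

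Two notions replace the Anosov property in the presence of cusps: \emph{relatively Anosov} representations \cite{KL,ZZ}, and the more general \emph{extended geometrically finite} (EGF) representations of Weisman \cite{We}. They are recalled in \S~\ref{s.criterion}, and always refer to the stabilizer of an isotropic line. A linear map is \emph{weakly unipotent} if all its eigenvalues have modulus $1$, and a group is weakly unipotent if all its elements are. Our main result is:

\begin{theo}\label{t.main}
Let $\Gamma$ be any lattice in $\SO_0(1,p)$, $p\geq3$, and let $\rho:\Gamma\to G$ be regular. Then $\rho$ is EGF relative to the cusp subgroups, with boundary set $\Lambda$. Moreover, the following are equivalent:
\begin{enumerate}
\item $\Lambda$ is acausal,
\item the images of the cusp subgroups are weakly unipotent,
\item $\rho$ is Anosov relative to the cusp subgroups.
\end{enumerate}
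\end{theo}

These three conditions can fail, and the theorem is false for $p=2$ (\S~\ref{s.conclusion}). It follows from a statement about general groups. By a theorem of Seppi, Smith and Toulisse \cite{SST}, $\Lambda$ bounds a unique complete maximal spacelike $p$-submanifold $M\subset\HH^{p,q}$. If $\Gamma$ is hyperbolic relative to a family $\cP$, we say that \emph{the ends of $\Gamma\backslash M$ are peripheral} if there is a closed invariant subset $M_0\subset M$, with compact quotient, such that the stabilizer of each component of $M\setminus M_0$ is conjugate into a member of $\cP$.

\begin{theo}\label{t.relhyp}
Let $(\Gamma,\cP)$ be a non-elementary relatively hyperbolic group and let $\rho:\Gamma\to G$ be regular. Then $\rho$ is EGF with boundary set $\Lambda$ if and only if the ends of $\Gamma\backslash M$ are peripheral. In that case $\rho$ is relatively Anosov if and only if $\rho(P)$ is weakly unipotent for every $P\in\cP$, and then $\Lambda$ is acausal and is the limit set of $\rho$.
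\end{theo}

The condition on the ends is empty when $\Gamma\backslash M$ is compact. Thus the holonomy of a spatially compact globally hyperbolic anti-de Sitter spacetime is EGF for every non-elementary relatively hyperbolic structure on its fundamental group.

When $\Lambda$ is acausal, relative hyperbolicity need not be assumed:

\begin{theo}\label{t.volume}
Let $\rho:\Gamma\to G$ be regular, with $\Lambda$ acausal. Then $\Gamma\backslash M$ has finite volume if and only if $\Gamma$ is relatively hyperbolic and $\rho$ is relatively Anosov with limit set $\Lambda$.
\end{theo}

Finally, for a lattice $\Gamma$, let $\Hom_u(\Gamma,G)$ be the space of representations that send unipotent elements to unipotent elements.

\begin{theo}\label{t.deform}
Let $\Gamma$ be any lattice in $\SO_0(1,p)$, $p\geq3$. The regular representations form a closed subset of $\Hom(\Gamma,G)$. Those which lie in $\Hom_u(\Gamma,G)$ are relatively Anosov, and form a union of connected components of $\Hom_u(\Gamma,G)$.
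\end{theo}

For cocompact lattices, Theorems \ref{t.main} and \ref{t.deform} are the results of \cite{Ba15} and \cite{BK}, as is the implication from compactness to the Anosov property in Theorem \ref{t.relhyp} when $\cP$ is empty. For groups with cusps, stability under small deformations is proved in \cite{ZZ,We}, under conditions on the peripheral subgroups. Wang, Yao and Zhang \cite{WYZ} characterize relatively Anosov groups by a thick-thin decomposition of a pseudo-Riemannian flow space. Here the structure of the cusps has to be deduced from the existence of the invariant sphere. Theorems \ref{t.volume} and \ref{t.deform} are modelled on results of convex projective geometry \cite{CM,CLT}.

The proofs use the restrictions to $M$ of the linear forms on $V$. Their gradient lines show that a lightlike segment of $\Lambda$ is collapsed in any compactification of the type introduced by Floyd \cite{Fl}. This gives the boundary map (\S~\ref{s.map}). A lightlike segment at a cusp forces exponential growth of certain products in the cusp group, which weak unipotence forbids (\S~\ref{s.cusps}).

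\section{The maximal submanifold}\label{s.max}

\subsection{Spacelike graphs}
Let $W\subset V$ be a maximal negative definite subspace. For $v=u+w$ in $W^\perp\oplus W$ put $\|v\|_W^2=\sca uu-\sca ww$. This is a Euclidean norm, and $|\sca v{v'}|\leq\|v\|_W\|v'\|_W$. The map
\[u+w\mapsto\big((u,1)/\|w\|_W,\ w/\|w\|_W\big)\]
identifies $\HH^{p,q}$ with the product of an open hemisphere of $\SS^p$ by $\SS^q$. At the boundary it identifies $\Ein$ with $\SS^{p-1}\times\SS^q$. An \emph{achronal sphere} is the graph of a $1$-Lipschitz map $\SS^{p-1}\to\SS^q$. We write points of $\Ein$ as vectors, so that $\sca\xi\eta\leq0$ on an achronal sphere. The sphere is \emph{acausal} if this inequality is strict for distinct points.

We use three known facts.

\begin{itemize}
\item[(F1)] A connected, complete, immersed spacelike $p$-manifold $M$ in $\HH^{p,q}$ is embedded. For every $W$ it is the graph of a map from the hemisphere to $\SS^q$ whose differential has norm $<1$ \cite[\S~3]{SST}.
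\item[(F2)] An achronal sphere without antipodal points bounds a unique such $M$ which is \emph{maximal}, that is, has zero mean curvature \cite[Theorem A]{SST}.
\item[(F3)] The second fundamental form $\mathrm{II}$ of a complete maximal $M$, and hence its curvature, are bounded in terms of $p$ and $q$ \cite{Is}.
\end{itemize}

By (F1), $\sca xy<-1$ for distinct $x,y\in M$, and the boundary of $M$ is an achronal sphere. This sphere has no antipodal points, because a half great circle through the pole is mapped to a path shorter than $\pi$. Moreover $M$ meets each $W$ at a single point $\pi(W)$, which depends continuously on $W$. Since $\|\pi(W)\|_W=1$,
\begin{equation}\label{e.pi}
|\sca{v}{\pi(W)}|\leq\|v\|_W\qquad(v\in V).
\end{equation}

\subsection{Linear functions}
From now on $M$ is complete and maximal, with boundary $\Lambda$ and Riemannian distance $d$. We view $\ov M=M\cup\Lambda$ as a compact set of rays. Let $\cC$ be the convex cone spanned by $\Lambda$. For $v\in V$ and $x\in M$ put
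\[f_v(x)=-\sca vx,\qquad W_x=(T_xM)^\perp\subset V,\qquad\|v\|_x=\|v\|_{W_x}.\]
We fix $x_0\in M$ and write $\|\cdot\|$ for $\|\cdot\|_{x_0}$. The gradient bounds below are known, with sharp constants \cite{LT,MV}.

\begin{lemma}\label{l.basic}
There is $K=K(p,q)\geq1$ with the following properties.
\begin{enumerate}
\item For $v\in\cC\setminus\{0\}$ we have $0<f_v(x)\leq\|v\|_x\leq Kf_v(x)$. Hence $\log f_v$ is $K$-Lipschitz, and $-\sca vw\leq K^2f_v(x)f_w(x)$ for $v,w\in\cC$.
\item For $v\in V$ we have $\|v\|_y\leq e^{Kd(x,y)}\|v\|_x$ and $|\nabla f_v|^2\geq f_v^2+\sca vv$.
\item $M\subset\cC$, and $\cC^\perp$ is negative definite.
\item A nonzero isotropic vector $v$ with $\sca v\cdot\leq0$ on $\Lambda$ belongs to $\Lambda$. This applies to nonzero isotropic vectors of $\cC$.
\end{enumerate}
\end{lemma}

\begin{proof}
The projection of $v$ to $T_xM$ is $-\nabla f_v$, and $x\in W_x$. This gives the second inequality of (2), and the formula $\|v\|_x^2=2|\nabla f_v|^2-\sca vv$. We also have
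\[\Hess f_v=f_v\,\sca\cdot\cdot-\sca v{\mathrm{II}},\qquad\Delta f_v=pf_v.\]
By (F3) the derivative of $\|v\|_x^2$ is therefore at most a constant times $\|v\|_x^2$, which proves (2).

For $\xi\in\Lambda$ the function $f_\xi$ is nonnegative. It is not zero, since $W_x$ is definite, so it is positive by the maximum principle. On a complete manifold with Ricci curvature bounded below, positive solutions of $\Delta f=pf$ satisfy a uniform bound on $|\nabla\log f|$ \cite{CY}. This proves (1) on $\Lambda$, and the triangle inequality extends it to $\cC$. In particular $\cC$ is closed and contains no line.

If $\sca v\cdot<0$ on $\Lambda$, then $f_v$ tends to $+\infty$ at infinity, and at its minimum $pf_v=\Delta f_v\geq0$. Adding small multiples of $x_0$, we see that $f_v\geq0$ whenever $\sca v\cdot\leq0$ on $\Lambda$. By duality $M\subset\cC$, and so $\cC^\perp\subset W_x$.

For (4), write $v=(\theta,w)\in\SS^{p-1}\times\SS^q$. The point $(\theta,w')$ of $\Lambda$ pairs with $v$ to give $1-w\cdot w'$, so $w=w'$.
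\end{proof}

For a vector $\xi\in\Lambda$, the level sets of $f_\xi$ are called \emph{horospheres} and its sublevel sets \emph{horoballs}. The function $b=\log f_\xi$ has $|\nabla b|\geq1$. So the flow of $\nabla b/|\nabla b|^2$ is complete, and identifies $M$ with the product of a horosphere by $\RR$. It commutes with the elements of $G$ that preserve $M$ and the vector $\xi$. In particular $\inf f_\xi=0$, and the sets $\{f_\xi<t\}$ and $\{f_\xi>t\}$ are connected.

For $y\in M$, a \emph{descent} to $y$ is a unit speed gradient line $c$ of $-f_y$. By Lemma \ref{l.basic}(2), $\arccosh f_y$ decreases along $c$ at rate at least $1$. So the descent from any $x$ reaches $y$, and
\begin{equation}\label{e.dist}
d(x,y)\leq\arccosh(-\sca xy).
\end{equation}
Since $0\leq\arccosh f_y-\log f_y\leq\log2$, descents are uniform quasi-geodesics:
\begin{equation}\label{e.qg}
|s-t|\leq K\,d(c(s),c(t))+\log 2.
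\end{equation}

\subsection{Limit operators}
Let $\rho:\Gamma\to G$ be regular. We write $\gamma$ for $\rho(\gamma)$ when only one representation is involved. By (F2), $\Gamma$ preserves $M$. Lemma \ref{l.basic}(2) bounds operator norms:
\begin{equation}\label{e.op}
\|\gamma\|_x\leq e^{Kd(x,\gamma x)}.
\end{equation}
Hence the action on $M$ is proper and free. A \emph{limit operator} is a limit $T$ of $\gamma_k/\|\gamma_k\|$, where the $\gamma_k\in\Gamma$ are distinct. Its adjoint $T^*$ for $\sca\cdot\cdot$ is the limit operator of the sequence $\gamma_k^{-1}$.

\begin{lemma}\label{l.operator}
The image of a limit operator $T$ is totally isotropic, $T$ maps $\cC$ into $\Lambda\cup\{0\}$, and $T$ does not vanish identically on $M$.

If $\Lambda$ is acausal, then $T=-\sca{\cdot}{\xi_-}\xi_+$ with $\xi_\pm\in\Lambda$. Thus $\gamma_k\to\xi_+$ locally uniformly on $\ov M\setminus\{\xi_-\}$, and $\Gamma$ acts on $\ov M$ as a convergence group.
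\end{lemma}

\begin{proof}
We have $T^*T=0$ and $T\cC\subset\cC$, which gives the first two claims. As $\Gamma$ preserves the definite space $\cC^\perp$, the operator $T$ vanishes on it. So $\im T$ is spanned by $T\cC$, and equally by $TM$. If $\Lambda$ is acausal, $T\cC$ and $T^*\cC$ are single rays.
\end{proof}

\section{A criterion for geometric finiteness}\label{s.criterion}

Until the end of \S~\ref{s.cusps}, $(\Gamma,\cP)$ is a non-elementary relatively hyperbolic group and $\rho$ is regular. As usual $\Gamma$ is finitely generated, with word length $|\cdot|$, and $\cP$ is a finite, possibly empty, family of infinite finitely generated subgroups.

Let $Z$ be the Bowditch boundary and $\ov\Gamma=\Gamma\cup Z$. We recall some standard facts \cite{Bo12,Tu98}. The space $\ov\Gamma$ is compact and metrizable, and the points of $\Gamma$ are isolated. If $\gamma_k^{\pm1}\to z_\pm\in Z$, then $\gamma_k\to z_+$ locally uniformly on $\ov\Gamma\setminus\{z_-\}$. The action is minimal on $Z$, and cocompact on pairs of distinct points of $Z$. Each $z\in Z$ is of exactly one of two types.

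-- It is \emph{conical}: there are $\gamma_k\to z$ with $\gamma_k^{-1}\to b$ and $\gamma_k^{-1}z\to a\neq b$.

-- It is \emph{parabolic}: its stabilizer $P_z$ is conjugate to a member of $\cP$, accumulates only at $z$, and acts cocompactly on $\ov\Gamma\setminus\{z\}$.

Since $\Lambda$ has no antipodal points, it embeds in the quadric $Q\subset\PP(V)$ of isotropic lines.

\begin{defi}[\cite{We,ZZ}]
A \emph{boundary map} is a continuous equivariant map $\varphi:\Lambda\to Z$ such that orthogonal points have the same image. It is onto by minimality, and we write $\Phi_z=\varphi^{-1}(z)$. The representation is \emph{EGF with boundary set $\Lambda$} if there are a boundary map and open sets $\Omega_z\subset Q$, $z\in Z$, such that:
\begin{enumerate}
\item for each compact $A\subset Z$, the set $\bigcap_{z\in A}\Omega_z$ is a neighborhood of $\varphi^{-1}(Z\setminus A)$,
\item if $\gamma_k^{\pm1}\to z_\pm$, then $\gamma_k$ eventually maps any compact subset of $\Omega_{z_-}$ into any neighborhood of $\Phi_{z_+}$.
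\end{enumerate}
It is \emph{relatively Anosov} if there is a continuous equivariant map $\xi:Z\to Q$, sending distinct points to non-orthogonal lines, such that $\gamma_k\to\xi(z_+)$ locally uniformly on $\PP(V)\setminus\PP(\xi(z_-)^\perp)$ whenever $\gamma_k^{\pm1}\to z_\pm$. The image of $\xi$ is the \emph{limit set}.
\end{defi}

A relatively Anosov representation with limit set $\Lambda$ is EGF, with $\varphi=\xi^{-1}$ and $\Omega_z=Q\setminus\PP(\xi(z)^\perp)$.

Call $(T,z_+,z_-)$ a \emph{limit triple} if $T$ is the limit operator of a sequence with $\gamma_k^{\pm1}\to z_\pm$. Then $(T^*,z_-,z_+)$ is also one. Given a boundary map, put
\[O_z=\{v\in V:\ \sca v\eta<0\text{ for all }\eta\in\Phi_z\}.\]
This open cone contains $\ov M\setminus\Phi_z$.

\begin{prop}\label{p.criterion}
For a boundary map $\varphi$, the following are equivalent:
\begin{enumerate}
\item $\varphi$ makes $\rho$ an EGF representation,
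\item $\im T$ meets $\Phi_{z_+}$ for every limit triple,
\item $T(O_{z_-})\subset\Phi_{z_+}$ for every limit triple (in particular $T$ has no zero on $O_{z_-}$).
\end{enumerate}
\end{prop}

\begin{proof}
Assume (1). The nonempty open set $\Omega_{z_-}$ spans $V$, so it contains a line not killed by $T$. The image of this line lies in $\Phi_{z_+}$, which gives (2).

Assume (2), and let $v\in O_{z_-}$. For $w\in\cC$, the vector $T^*w$ is zero or lies in $\Lambda$. In the second case it is orthogonal to a point of $\Phi_{z_-}$, by (2) for $T^*$, and so it lies in $\Phi_{z_-}$. Hence $\sca{Tv}w=\sca v{T^*w}\leq0$, with strict inequality for some $w$. By Lemma \ref{l.basic}(4), $Tv\in\Lambda$. It is orthogonal to a point of $\Phi_{z_+}$, so it lies in $\Phi_{z_+}$.

Assume (3), and let $\Omega_z$ be the set of isotropic lines meeting $O_z$. For compact $A$, the cone $\bigcap_{z\in A}O_z$ is open and contains $\varphi^{-1}(Z\setminus A)$. If $v_k\to v\in O_{z_-}$, then along a subsequence $\gamma_kv_k/\|\gamma_k\|\to Tv\in\Phi_{z_+}$. This gives both conditions of the definition.
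\end{proof}

The first point of the next corollary is an instance of a general fact from \cite{We}.

\begin{cor}\label{c.conical}
Suppose that $\varphi$ makes $\rho$ an EGF representation.
\begin{enumerate}
\item If $z$ is conical, then $\Phi_z$ is a point.
\item If $\gamma_k^{-1}\to z$ and $v_k\to v$ in $\ov M$, with $v\notin\Phi_z$, then $\|\gamma_kv_k\|/\|v_k\|\to\infty$.
\item If $\varphi$ is injective, then $\Lambda$ is acausal and $\rho$ is relatively Anosov with limit set $\Lambda$.
\end{enumerate}
\end{cor}

\begin{proof}
(1) Take $\gamma_k,a,b$ as in the definition of a conical point, with limit triple $(T,z,b)$. For $\xi\in\Phi_z$, the rays $\gamma_k^{-1}\xi$ accumulate at some $\xi'\in\Phi_a\subset O_b$, and $\xi$ is the ray of $T\xi'$. So $\Phi_z$ is the set of rays of $T(O_b)$. It is therefore open and closed in the sphere of rays of $\im T$. It has no antipodal points, so $\im T$ is a line and $\Phi_z$ is a point.

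(2) Any limit operator of $(\gamma_k)$ is nonzero at $v\in O_z$.

(3) For every limit triple, $\im T$ is spanned by $\Phi_{z_+}$, and $\ker T=(\im T^*)^\perp=\Phi_{z_-}^\perp$.
\end{proof}

\section{The boundary map}\label{s.map}

\subsection{Orthogonal points}

\begin{lemma}\label{l.join}
Let $x_k\to\xi$ and $y_k\to\eta$ be sequences in $M$, where $\xi,\eta\in\Lambda$ are orthogonal and possibly equal. For every $R$ there is $o\in M$ such that, for large $k$, the descents from $o$ to $x_k$ and to $y_k$ avoid the ball $B(x_0,R)$.
\end{lemma}

\begin{proof}
Normalize $f_\xi(x_0)=f_\eta(x_0)=1$. The vector $\xi+\eta$ is isotropic, so it lies in $\Lambda$ and $\inf f_{\xi+\eta}=0$. Choose $o$ with $f_\xi(o)+f_\eta(o)<e^{-KR}$. The vectors $x_k/f_{x_k}(x_0)$ converge to $\xi$. So for large $k$ the inequality $f_{x_k}<e^{-KR}f_{x_k}(x_0)$ holds at $o$, and therefore along the whole descent. It fails on $B(x_0,R)$ because $\log f_{x_k}$ is $K$-Lipschitz. The same argument applies to $y_k$.
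\end{proof}

\subsection{A metric on $\ov\Gamma$}
The next lemma and its proof are essentially due to Gerasimov \cite{Ge}.

\begin{lemma}\label{l.metric}
There are $\lambda\in(0,1)$ and a metric $\delta$ defining the topology of $\ov\Gamma$ with the following property. If $a\in\ov\Gamma$ is a group element or a parabolic point, there is $c_a$ such that $\delta(\gamma,\gamma a)\leq c_a\lambda^{|\gamma|}$ for all $\gamma\in\Gamma$.
\end{lemma}

\begin{proof}
Start with any compatible metric $\delta_0$. The identity is isolated, and $\Gamma$ is cocompact on distinct pairs of $Z$. So there is $\epsilon>0$ such that any two distinct points of $\ov\Gamma$ can be moved to $\delta_0$-distance $>\epsilon$. The sets
\[E_n=\{(a,b):\ \delta_0(g^{-1}a,g^{-1}b)\leq\epsilon\text{ whenever }|g|\leq n\}\]
are closed symmetric neighborhoods of the diagonal and decrease to it. By compactness they form a basis of its neighborhoods. Choose $L$ with $E_L\circ E_L\circ E_L\subset E_0$. Translating gives $E_{n+L}\circ E_{n+L}\circ E_{n+L}\subset E_n$ for all $n$. The metrization lemma \cite[Chapter 6, Lemma 12]{Ke} then provides a compatible metric $\delta$ with $\delta\leq2^{-j}$ on $E_{jL}$ for $j\geq1$.

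The set of $h\in\Gamma$ with $\delta_0(h,ha)>\epsilon$ is finite. Otherwise it contains a sequence $h_k\to b\in Z$, with $h_ka$ staying away from $b$. Then $h_k^{-1}\to a$, and $a$ is conical. If $m$ bounds the word length on this finite set, then $(\gamma,\gamma a)\in E_n$ for $|\gamma|>n+m$. We take $\lambda=2^{-1/L}$.
\end{proof}

\subsection{Construction of the map}\label{ss.construction}

\begin{prop}\label{p.egf}
If the ends of $\Gamma\backslash M$ are peripheral, then $\rho$ is EGF with boundary set $\Lambda$.
\end{prop}

\begin{proof}
Enlarge $M_0$ so that it is a submanifold with boundary of codimension $0$ containing $x_0$. The components of $M\setminus M_0$ then form a locally finite family with finitely many orbits. Assign to each, equivariantly, a parabolic point fixed by its stabilizer. Let $B_z$ be the union of the components assigned to $z$. For later use, note that $P_z$ acts cocompactly on the frontier of $B_z$.

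Choose a compact set $D$ with $\Gamma D=M_0$. Define an equivariant map $F:M\to\ov\Gamma$ as follows: $F=z$ on $B_z$, and for $x\in M_0$, $F(x)$ is an element $\gamma$ with $x\in\gamma D$. We claim that there are $c>0$ and $\mu\in(0,1)$ such that
\begin{equation}\label{e.floyd}
d(x,y)\leq1\ \Longrightarrow\ \delta(F(x),F(y))\leq c\,\mu^{d(x_0,x)}.
\end{equation}
Indeed, $F$ takes finitely many values on the $1$-neighborhood of $D$, and $d(x_0,\cdot)$ is at most a constant times $|\gamma|+1$ on $\gamma D$. So Lemma \ref{l.metric} gives \eqref{e.floyd} for $x\in M_0$. In general, either $F(x)=F(y)$, or a shortest path from $x$ to $y$ meets $M_0$ and we use the triangle inequality.

Cut a descent into consecutive arcs of length $1$, the last one possibly shorter. By \eqref{e.qg}, at most $2Kr+2$ of them start in $B(x_0,r)$. If the descent avoids $B(x_0,R)$, the images under $F$ of its endpoints are thus at $\delta$-distance at most
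\[\sum_{r\in\ZZ,\ r\geq R}(2Kr+2)\,c\,\mu^{r-1},\]
which tends to $0$ as $R\to\infty$. By Lemma \ref{l.join}, $\delta(F(x_k),F(y_k))\to0$ whenever $x_k$ and $y_k$ converge to orthogonal points of $\Lambda$.

Taking these points equal, we see that $F$ has a limit $\varphi(\xi)$ at every $\xi\in\Lambda$. A map defined by such limits is continuous. Its values lie in $Z$, because each $F^{-1}(\gamma)$ is bounded. It is equivariant and identifies orthogonal points, so it is a boundary map.

Let $(T,z_+,z_-)$ be the limit triple of $(\gamma_k)$, and choose $x\in M$ with $Tx\neq0$. Then $\gamma_kx$ converges to the ray of $Tx$, while $F(\gamma_kx)=\gamma_kF(x)\to z_+$ by Lemma \ref{l.metric}. So $Tx\in\Phi_{z_+}$, and Proposition \ref{p.criterion} applies.
\end{proof}

\subsection{The converse}
We use a variant of the Dirichlet domains of \cite{Ba07}.

\begin{prop}\label{p.converse}
If $\rho$ is EGF with boundary set $\Lambda$, then the ends of $\Gamma\backslash M$ are peripheral.
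\end{prop}

\begin{proof}
Let $\cD=\{v\in\ov M:\ \|v\|\leq\|\gamma v\|\text{ for all }\gamma\in\Gamma\}$. It is closed, and the translates of $\cD\cap M$ form a locally finite cover of $M$.

Let $\eta\in\cD\cap\Lambda$ and $z=\varphi(\eta)$. If $z$ were conical, with sequence $\gamma_k$, Corollary \ref{c.conical}(2) would give $\|\eta\|/\|\gamma_k^{-1}\eta\|\to\infty$. So $z$ is parabolic. Moreover:
\begin{itemize}
\item[$(*)$] if $v_k\in\cD$ tends to $\eta$ and $g_k\in P_z$, then $g_kv_k$ accumulates only on $\Phi_z$.
\end{itemize}
This is clear for bounded $g_k$. If $g_k\to z$ and $g_kv_k\to w\notin\Phi_z$, the same corollary gives $\|v_k\|/\|g_kv_k\|\to\infty$, which is impossible.

Since $P_z$ is cocompact on $Z\setminus\{z\}$, it follows from $(*)$ that every point of the compact set $\varphi(\cD\cap\Lambda)$ is isolated. So this set is finite. Choose disjoint open neighborhoods of the corresponding fibers. Each $x\in\cD\cap M$ of large norm lies in one of them, which gives it a label $z(x)$.

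We claim that $z(\gamma^{-1}x)=\gamma^{-1}z(x)$ if $x$ and $\gamma^{-1}x$ lie in $\cD$ and have large norm. Suppose that this fails for $x_k,\gamma_k$, with $x_k\to\eta\in\Phi_z$. Write $\gamma_k=g_k^{-1}h_k$, where $g_k\in P_z$ and $h_k$ stays away from $z$. By $(*)$, $g_kx_k$ accumulates on $\Phi_z$. If $h_k\to z'\in Z$ along a subsequence, then $\|\gamma_k^{-1}x_k\|/\|g_kx_k\|\to\infty$ by Corollary \ref{c.conical}(2), contradicting $\gamma_k^{-1}x_k\in\cD$. So we may assume that $h_k=h$ is constant. Then $\gamma_k^{-1}x_k$ accumulates on the fiber of $h^{-1}z=\gamma_k^{-1}z$, which proves the claim.

For large $R$, put $M_0=\Gamma\{x\in M:\|x\|\leq R\}$. The label extends to an equivariant, locally constant map on $M\setminus M_0$. The stabilizer of a component fixes its label.
\end{proof}

\section{Weakly unipotent cusps}\label{s.cusps}

In this section the ends are peripheral, and we keep the notation of \S~\ref{ss.construction}. Let $z$ be a parabolic point such that $\rho(P_z)$ is weakly unipotent. We show that $\Phi_z$ is a point.

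A discrete weakly unipotent linear group is virtually nilpotent \cite{KL,ZZ}. So $P_z$ has a nilpotent subgroup $P$ of finite index with connected Zariski closure. By the Lie--Kolchin theorem, $P$ preserves a complete flag of $V\otimes\mathbb C$.

\subsection{Horoballs}

\begin{lemma}\label{l.horo}
The group $P$ fixes a vector $\xi\in\Phi_z$ and acts cocompactly on its horospheres. There are $t_1,t_2>0$ with $\{f_\xi<t_1\}\subset B_z\subset\{f_\xi\leq t_2\}$. Moreover $\Phi_z\subset\xi^\perp$.
\end{lemma}

\begin{proof}
Let $T$ be a limit operator of the powers of a nontrivial central element of $P$. Its image is $P$-invariant, totally isotropic, and meets $\Phi_z$. Let $E$ be minimal among the $P$-invariant subspaces of $\im T$ that meet $\cC\setminus\{0\}$. Suppose that $P$ acts nontrivially on $E$. Then its image in $\mathrm{GL}(E)$ has a central element $h\neq1$. By Brouwer's theorem $h$ has an eigenvector in $\cC\cap E$, and the eigenvalue is positive, hence equal to $1$. The fixed space of $h$ contradicts the minimality of $E$. So $P$ fixes a nonzero $\xi\in\cC\cap\im T$, and $\xi\in\Phi_z$.

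Let $x_k\in M\setminus B_z$ tend to infinity modulo $P$. Since $F(x_k)\neq z$, we can write $x_k=g_ky_k$, where $g_k\in P$ and $F(y_k)$ stays away from $z$. Then $y_k$ accumulates only on $\Lambda\setminus\Phi_z$, where $\sca\xi\cdot<0$. So $f_\xi(x_k)=f_\xi(y_k)\to\infty$. Thus $f_\xi$ is a proper map from $P\backslash(M\setminus B_z)$ to $[0,\infty)$, and it has a positive minimum $t_1$.

Let $t_2$ bound $f_\xi$ on the frontier of $B_z$. The connected set $\{f_\xi>t_2\}$ avoids this frontier. It meets $\Gamma x_0\subset M\setminus B_z$, since $P$ has infinite index in $\Gamma$. So it is disjoint from $B_z$. By properness the horospheres it contains are $P$-cocompact, and hence all horospheres are.

Finally let $x_k\in M$ tend to $\eta\in\Phi_z$. We must show that $f_\xi(x_k)/\|x_k\|\to0$. We may assume $f_\xi(x_k)\to\infty$, and write $x_k=g_ky_k$ as above. Then $g_k$ tends to infinity, so $\|x_k\|/\|y_k\|\to\infty$ by Corollary \ref{c.conical}(2). On the other hand $f_\xi(x_k)=f_\xi(y_k)\leq\|\xi\|\|y_k\|$.
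\end{proof}

We normalize $f_\xi(x_0)=1$. The next lemma says that the quotient of the horoball is coarsely a ray.

\begin{lemma}\label{l.ray}
There is a constant $c$ such that, for all $x,x'$ in $\{f_\xi\leq1\}$,
\[d(x,Px')\leq c+|\log f_\xi(x)-\log f_\xi(x')|.\]
\end{lemma}

\begin{proof}
Put $t=f_\xi(x)$. The function $f_x$ is proper by \eqref{e.dist}, so it has a minimum on $\{f_\xi=1\}$, at a point $u$. Translating $x$ by $P$, we may assume that $u$ lies in a fixed compact set. At $u$ the gradient of $f_x$ is a multiple of that of $f_\xi$. This means that $x=a\xi+n$, with $a\in\RR$ and $n\in W_u$.

We have $\sca\xi n=-t$, so $\sca xx=-1$ reads $\|n\|_u^2=1-2at$. In particular $a\leq1/(2t)$. Also $1\leq-\sca xu\leq a+\|n\|_u$. Hence $\|n\|_u^2\leq1+2\|n\|_u$, and $n$ lies in a fixed bounded subset of $V$.

Treating $x'$ in the same way, we get
\[-\sca x{x'}=at'+a't-\sca n{n'}\leq\frac12\Big(\frac{t'}t+\frac t{t'}\Big)+\mathrm{const},\]
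and \eqref{e.dist} concludes.
\end{proof}

\subsection{No lightlike segment at a cusp}
In the cocompact case, lightlike segments are excluded by constructing crowns \cite{Ba15,BK}. We use instead a flat of the symmetric space of $G$ attached to the segment, and its image under $\pi$.

\begin{prop}\label{p.point}
$\Phi_z=\{\xi\}$.
\end{prop}

\begin{proof}
Otherwise, by Lemma \ref{l.horo}, some $\eta\in\Lambda$ is orthogonal to $\xi$ and not proportional to it. Replace $\eta$ by $\eta-(\inf f_\eta/f_\xi)\xi$. By Lemma \ref{l.basic}(4) it still lies in $\Lambda$, and now $\inf f_\eta/f_\xi=0$. Normalize $f_\eta(x_0)=1$.

Choose $\xi^*,\eta^*$ with $\sca\xi{\xi^*}=\sca\eta{\eta^*}=-1$, all other products of these four vectors being zero. Let $W'$ be a maximal negative definite subspace of their orthogonal, and put
\[W_{s,t}=\RR(e^s\xi+e^{-s}\xi^*)\oplus\RR(e^t\eta+e^{-t}\eta^*)\oplus W'.\]
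For the associated norm $\|\cdot\|_{s,t}$, the vectors $\xi,\xi^*,\eta,\eta^*$ have lengths $e^{-s},e^s,e^{-t},e^t$. On their orthogonal this norm does not depend on $s,t$.

Fix an integer $m\geq1$. Since $\inf f_\eta/f_\xi=0$, some positive multiple $v$ of a point of $M$ satisfies $-\sca v\xi=1$ and $0<-\sca v\eta\leq e^{-m}$. These two numbers are the coefficients of $\xi^*$ and $\eta^*$ in $v$. For $x_0$ both coefficients are $1$. So we can choose $s>0$ so large that
\[\|x_0\|_{s,s}\leq3e^s,\qquad\|v\|_{s,s+j}\leq3e^s\quad(0\leq j\leq m).\]
Put $y_j=\pi(W_{s,s+j})$. By \eqref{e.pi},
\[f_\xi(y_j)\leq e^{-s},\quad f_\eta(y_m)\leq e^{-s-m},\quad f_v(y_j)\leq3e^s,\quad f_{x_0}(y_0)\leq3e^s.\]
Apply Lemma \ref{l.basic}(1) to the pairs $(v,\xi)$ and $(x_0,\eta)$. It shows that $f_\xi(y_j)$ and $f_\eta(y_0)$ are at least $e^{-s}/(3K^2)$. Since $\log f_\eta$ is $K$-Lipschitz,
\begin{equation}\label{e.linear}
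K\,d(y_0,y_m)\geq m-\log(3K^2).
\end{equation}

We now bound this distance from above, with constants independent of $m$ and $s$. The values $f_\xi(y_j)$ agree up to the factor $3K^2$. By Lemma \ref{l.ray} there are $g_j\in P$, with $g_0=1$, such that $d(y_j,g_jy_0)$ is bounded. Also $-\sca{y_j}{y_{j+1}}\leq\|y_{j+1}\|_{s,s+j}\leq e$, so $d(y_j,y_{j+1})$ is bounded. By \eqref{e.op}, the elements $h_j=g_{j-1}^{-1}g_j$ have bounded norm $\|h_j\|_{y_0}$.

Take a basis of $V\otimes\mathbb C$ adapted to the invariant flag and orthonormal for $\|\cdot\|_{y_0}$. In it, each $h_j$ is the sum of a unitary diagonal matrix and a strictly triangular matrix of bounded norm. Expand $g_m=h_1\cdots h_m$. The terms with at least $\dim V$ strictly triangular factors vanish, so $\|g_m\|_{y_0}=O(m^{\dim V})$. As $-\sca{y_0}{g_my_0}\leq\|g_m\|_{y_0}$, we get $d(y_0,y_m)=O(1+\log m)$ from \eqref{e.dist}. For large $m$ this contradicts \eqref{e.linear}.
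\end{proof}

\subsection{End of the proof of Theorem \ref{t.relhyp}}
The first equivalence is given by Propositions \ref{p.egf} and \ref{p.converse}. If all the $\rho(P)$, $P\in\cP$, are weakly unipotent, then $\varphi$ is injective by Corollary \ref{c.conical}(1) and Proposition \ref{p.point}, and Corollary \ref{c.conical}(3) applies. Conversely, a relatively Anosov representation always maps peripheral subgroups to weakly unipotent groups \cite{ZZ}.\qed

\section{Lattices}\label{s.lattices}

\subsection{The ends are peripheral}
The following argument is in the spirit of coarse Alexander duality \cite{KK}. It applies to more than lattices.

\begin{prop}\label{p.ends}
Let $N$ be a compact aspherical smooth $p$-manifold, $p\geq3$, whose boundary components are aspherical and $\pi_1$-injective. Assume that $\Gamma=\pi_1(N)$ is non-elementary and hyperbolic relative to their fundamental groups. Then for every regular representation of $\Gamma$, the ends of $\Gamma\backslash M$ are peripheral.
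\end{prop}

\begin{proof}
Coefficients are in $\ZZ/2$. Recall that $M$ is diffeomorphic to $\RR^p$. If $\partial N$ is empty, then $H_p(\Gamma\backslash M)\neq0$ and $\Gamma\backslash M$ is compact. Assume that it is not empty.

Triangulate, and lift a simplicial homotopy equivalence $N\to\Gamma\backslash M$ to an equivariant proper map $\psi:\wt N\to M$. Let $H$ be a component of $\partial\wt N$, with stabilizer $P_H$. For $H'\neq H$ the group $P_H\cap P_{H'}$ is trivial. Hence bounded neighborhoods of $H$ and $H'$ have bounded intersection.

The locally finite cycle $\psi_*[H]$ bounds exactly two locally finite $p$-chains of $M$, which are complementary. We view them as closed sets, with frontier in $\psi(H)$. Let $P\subset P_H$ be the subgroup, of index at most $2$, that preserves both, and let $X=P\backslash\wt N$.

The boundary of $X$ consists of $P\backslash H$, whose inclusion is a homotopy equivalence, and of contractible components. Since $p\geq3$, the map $H_i(\partial X)\to H_i(X)$ is bijective for $i=p-1,p-2$. So $H^1_c(X)=H_{p-1}(X,\partial X)=0$, and $X$ has one end.

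Now $\psi^{-1}\psi(H)$ has compact image in $X$. Outside this set, the chain that contains $\psi(y)$ is a locally constant function of $y$. So exactly one of the two chains, which we call $A_H$, is such that $\psi^{-1}(A_H)$ stays at bounded distance from $H$. By uniqueness $\gamma A_H=A_{\gamma H}$.

The family $(A_H)$ is locally finite. Indeed, if $A_H$ meets a ball centered on $\psi(\wt N)$, then it contains the center or its frontier meets the ball. In both cases $\psi^{-1}(A_H)$ meets a fixed compact set. So $\psi_*[\wt N]+\sum_HA_H$ is a locally finite $p$-cycle, equal to $0$ or to $[M]$.

Suppose that it is $0$. Then $A_H$ is covered by $\psi(\wt N)$ and the other $A_{H'}$. The set $A_H\cap\psi(\wt N)$ is $P_H$-cocompact. For $H'\neq H$, the frontier of $A_H\cap A_{H'}$ lies in the compact set $\psi(\psi^{-1}A_H\cap\psi^{-1}A_{H'})$. As $M$ has one end and $M\setminus A_H$ is unbounded, $A_H\cap A_{H'}$ is compact. If it is nonempty, so is its frontier, and $H'$ passes at bounded distance from $H$. This leaves finitely many $P_H$-orbits of $H'$. Thus $P_H\backslash A_H$ is a finite chain bounding $\psi_*[P_H\backslash H]$. This is absurd, because $P_H\backslash H\to P_H\backslash M$ is a homotopy equivalence.

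So the cycle is $[M]$. Each component of $M\setminus\psi(\wt N)$ is then contained in at least one $A_H$, and in finitely many. Its stabilizer preserves a nonempty finite set of parabolic points. Being torsion-free, it fixes one of them.
\end{proof}

\subsection{End of the proof of Theorem \ref{t.main}}
Proposition \ref{p.ends} applies to $\Gamma\backslash\HH^p$ with its cusps cut off. So Theorem \ref{t.relhyp} shows that $\rho$ is EGF, that (2) and (3) are equivalent, and that they imply (1).

Assume (1). Then $\Gamma$ acts on $\Lambda$ as a convergence group (Lemma \ref{l.operator}). A cusp subgroup is virtually $\ZZ^{p-1}$, with $p-1\geq2$. So it is parabolic for this action, and each nontrivial element $g$ of it fixes exactly one point of $\Lambda$ \cite{Tu94}. Suppose that $g$ has spectral radius $r>1$. By the Perron--Frobenius theorem for the cone $\cC$, it has eigenvectors in $\cC$ with eigenvalues $r$ and $r^{-1}$. They are isotropic, so they give two fixed points in $\Lambda$. This contradiction proves (2).\qed

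\section{Groups of finite covolume}

We prove Theorem \ref{t.volume}.

\subsection{Finite volume implies the Anosov property}
We follow the classical thick-thin argument \cite{Bo93,CM}. By Lemma \ref{l.operator}, $\Gamma$ is a convergence group on $\ov M$. We use the following facts about such groups \cite{Tu94}. A nontrivial element has a set $L$ of one or two fixed points, and in the second case both are conical. The stabilizer of a point of $L$ has limit set $L$. All nontrivial elements of a virtually nilpotent subgroup have the same fixed points.

By (F3) and the Margulis lemma \cite{BGT}, there is $\epsilon>0$ such that the elements moving a given point of $M$ by less than $\epsilon$ generate a virtually nilpotent group. Let $M_0$ be the set of points moved at least $\epsilon$ by every nontrivial element.

The orthogonal projection $M\to T_xM$ is a diffeomorphism which does not decrease lengths. On $B(x,r)$ it multiplies them by at most $e^{Kr}$, by Lemma \ref{l.basic}(2). So balls of radius $\epsilon/2$ have volume bounded below. Since $\Gamma\backslash M$ has finite volume, $M_0=\Gamma D$ for a compact set $D$.

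On a component $U$ of $M\setminus M_0$, all nontrivial elements with displacement $<\epsilon$ have the same fixed set $L(U)$. We claim that $\ov U\cap\Lambda\subset L(U)$. Let $x_k\in U$ tend to $\eta\in\Lambda$, and let $g_k\neq1$ move $x_k$ by less than $\epsilon$. Then $\sca{x_k}{g_kx_k}$ is bounded, so $g_kx_k\to\eta$ by acausality. Along a subsequence, either $g_k$ is constant and fixes $\eta$, or $\eta$ is the attracting or the repelling point of $(g_k)$. In both cases $\eta\in L(U)$.

Let $\eta,\zeta\in\Lambda$ be distinct, with $\sca\eta\zeta=-1$. Let $W'$ be a maximal negative definite subspace of $\{\eta,\zeta\}^\perp$, and put
\[c(t)=\pi\big(\RR(e^t\eta+e^{-t}\zeta)\oplus W'\big).\]
By \eqref{e.pi}, $f_\eta(c(t))\leq e^{-t}$ and $f_\zeta(c(t))\leq e^t$. By acausality, $c$ is therefore a path from $\zeta$ to $\eta$. If it meets $\gamma D$, then $\|\gamma^{-1}\eta\|\|\gamma^{-1}\zeta\|$ is bounded, by Lemma \ref{l.basic}(1). So $\gamma^{-1}(\eta,\zeta)$ lies in a fixed compact set $Y$ of distinct pairs.

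Suppose that $\eta$ is not conical. By the last remark, $c$ cannot return to $M_0$ at arbitrarily large times. So it ends in a component $U$, and $L(U)=\{\eta\}$. Thus $\eta$ is parabolic; let $P$ be its stabilizer.

As $\zeta\notin\ov U$, the path $c$ meets the frontier of $U$, at a point of some $\gamma D$. This point is moved at most $\epsilon$ by an element $g\neq1$ whose only fixed point is $\eta$. There are finitely many possibilities for $\gamma^{-1}g\gamma$, hence for $\gamma^{-1}\eta$, hence for the coset $P\gamma$. Since $(\eta,\zeta)\in\gamma Y$ and $\zeta$ is arbitrary, $P$ acts cocompactly on $\Lambda\setminus\{\eta\}\approx\RR^{p-1}$. This action is proper, so $P$ is finitely generated.

Every point of $\Lambda$ is thus conical or bounded parabolic. By \cite{Tu98,Ya}, $\Gamma$ is hyperbolic relative to its maximal parabolic subgroups, with Bowditch boundary $\Lambda$. Lemma \ref{l.operator} now says that $\rho$ is relatively Anosov.\qed

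\subsection{The cusps have finite volume}
Conversely, let $\rho$ be relatively Anosov with limit set $\Lambda$. By Theorem \ref{t.relhyp}, the ends are peripheral and the peripheral groups are weakly unipotent. By Lemma \ref{l.horo}, it suffices to show that some horoball $\{f_\xi\leq t\}$ has finite volume modulo $P$.

Let $g\in P$ be nontrivial, with Jordan decomposition $g_s\exp(X)$. The powers of $g_s$ are bounded, so $X\neq0$. Apply the Jacobson--Morozov theorem in the centralizer of $g_s$. It gives a one-parameter group $a_t\subset G$ commuting with $g_s$, such that $a_t^{-1}Xa_t=e^{-t}X$. Moreover $a_t^{-1}$ is bounded for $t\geq0$ on $\ker X$, which contains $\xi$.

Fix $W$ and put $y_j=\pi(a_jW)$. By \eqref{e.pi} and \eqref{e.dist}, the quantities $f_\xi(y_j)$, $d(y_j,y_{j+1})$, and $d(y_j,g^ny_j)$ for $|n|\leq e^j$, are bounded. The last bound forces $y_j$ to leave every $P$-cocompact set, so $f_\xi(y_j)\to0$. The sequence $\log f_\xi(y_j)$ has bounded steps. So by Lemma \ref{l.ray}, for large $R$ the balls $B(y_j,R)$ cover a horoball modulo $P$.

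The image of $B(y_j,R)$ in $P\backslash M$ is covered at least $e^j$ times by $B(y_j,2R)$, whose volume is bounded by (F3). So this image has volume $O(e^{-j})$, and the sum converges.\qed

\section{Deformations}

We prove Theorem \ref{t.deform}. Here $\Gamma$ is a lattice, $p\geq3$ and $Z=\partial\HH^p$. In each cusp subgroup $P$, the unipotent elements form a normal abelian subgroup $P^u$ of finite index. So regular representations in $\Hom_u(\Gamma,G)$ are relatively Anosov by Theorem \ref{t.main}.

\subsection{Closedness}

\begin{lemma}\label{l.span}
Let $\rho$ be regular. Every subspace $E\subset V$ containing a $\Gamma$-orbit of $\Lambda$ contains a positive definite $p$-plane.
\end{lemma}

\begin{proof}
The closure of the orbit maps onto $Z$. So $E$ contains the point $\Phi_z$ for every conical $z$. These points depend continuously on $z$ and are pairwise non-orthogonal.

Write $E$ as an orthogonal sum $E_+\oplus E_-$, with $E_+$ positive definite and $E_-$ negative semi-definite. None of our points lies in $E_-$, for it would lie in the kernel of the form on $E$. Two of them, $\xi$ and $\eta$, cannot be scaled to have the same component in $E_+$, since $\sca{\xi-\eta}{\xi-\eta}>0$.

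If $\dim E_+<p$, the conical set therefore injects continuously into $\SS^{p-2}$. But its complement in $Z=\SS^{p-1}$ is countable, so it properly contains a round $(p-2)$-sphere. By invariance of domain that sphere already maps onto $\SS^{p-2}$, a contradiction.
\end{proof}

\begin{prop}
A limit $\rho$ of regular representations $\rho_k$ is regular.
\end{prop}

\begin{proof}
Since $\Gamma$ has no nontrivial nilpotent normal subgroup, limits of faithful and discrete representations are faithful and discrete \cite[Lemma 1.1]{GM}. Passing to a subsequence, the spheres $\Lambda_k$ converge to a $\rho$-invariant achronal sphere $\Lambda$. If $\Lambda$ contains $v$ and $-v$, it lies in $v^\perp$, which contains no positive definite $p$-plane. So it suffices to find such a plane in the span of $\Lambda$.

Fix $W$, and let $x_k$ be the point of $M_k\cap W$. By \eqref{e.pi}, \eqref{e.dist} and \eqref{e.op}, $\|\rho_k(\gamma)\|_{x_k}$ is bounded for each $\gamma$. Choose $g_k\in G$ sending $W_{x_k}$ to $W$ and $x_k$ to a fixed $x\in W$. Along a subsequence, $\rho'_k=g_k\rho_kg_k^{-1}$ converges to some $\rho'$, and $g_k\Lambda_k$ to some $\Lambda'$. By Lemma \ref{l.basic}(1), $\sca x\cdot<0$ on $\Lambda'$. So $\rho'$ is regular.

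Let $\gamma\in\Gamma$ be loxodromic, with fixed points $\gamma^\pm\in Z$. These are conical, so their fibers for $\rho'$ are non-orthogonal points $b^\pm$. A limit operator of the positive powers of $\rho'(\gamma)$ has image $\RR b^+$ and kernel $(b^-)^\perp$. So after replacing $\gamma$ by a power, $\rho'(\gamma)$ is proximal, with extreme eigenvectors $b^\pm$. The element $\rho(\gamma)$ has the same characteristic polynomial, so it is proximal too.

For large $k$ choose extreme eigenvectors $a_k^\pm\to a^\pm$ of $\rho_k(\gamma)$ and $b_k^\pm\to b^\pm$ of $\rho_k'(\gamma)$, with $\sca{a_k^+}{a_k^-}=\sca{b_k^+}{b_k^-}=-1$. Then $g_ka_k^\pm=r_k^{\pm1}b_k^\pm$ for some $r_k\neq0$, and for all $h\in\Gamma$,
\[\sca{a_k^\pm}{\rho_k(h)a_k^\pm}=r_k^{\pm2}\sca{b_k^\pm}{\rho'_k(h)b_k^\pm}.\]
If $h$ fixes neither $\gamma^+$ nor $\gamma^-$, the brackets on the right have nonzero limits. So $r_k^{\pm2}$ is bounded. Hence the Gram matrices of the orbits $\rho(\Gamma)a^+$ and $\rho'(\Gamma)b^+$ differ by a positive factor. By Lemma \ref{l.span}, the span of $\rho(\Gamma)a^+$ contains a positive definite $p$-plane.

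Finally, $\Lambda_k$ is not contained in $(a_k^-)^\perp$, by Lemma \ref{l.basic}(3). Iterating $\rho_k(\gamma)$ shows that it contains $a_k^+$ or $-a_k^+$. So $\rho(\Gamma)a^+$ lies in the span of $\Lambda$.
\end{proof}

\subsection{Openness}
Let $\rho$ be regular and relatively Anosov, and let $P_1,\dots,P_r$ represent the cusps, with fixed points $z_i$. Each $\rho(P_i)$ preserves the ray $\Phi_{z_i}$, so it fixes a vector $\xi_i$ on it. As in \cite{CLT}, we deform a compact core and attach new ends.

\begin{prop}\label{p.open}
Let $\rho_k\to\rho$. Assume that $\rho_k(P_i)$ fixes an isotropic vector $\xi_{i,k}$, and that $\xi_{i,k}\to\xi_i$, for every $i$. Then $\rho_k$ is regular for large $k$.
\end{prop}

\begin{proof}
By (F1), it suffices to construct a $\rho_k$-equivariant spacelike immersion $M\to\HH^{p,q}$ with complete induced metric. Indeed, this is then an embedding, so $\rho_k$ is faithful and discrete, and its boundary is an invariant sphere of the required kind.

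We first straighten each cusp, dropping the index $i$. Rescale $\xi$, and the $\xi_k$ with it, so that $\{f_\xi\leq1\}\subset B_z$. Choose an isotropic $\xi^*$ with $\sca\xi{\xi^*}=-1$, and let $V_0=\{\xi,\xi^*\}^\perp$, of signature $(p-1,q)$. The map
\[(w,h)\mapsto\frac1h\Big(\xi^*+w+\frac{\sca ww+h^2}2\,\xi\Big),\qquad w\in V_0,\ h>0,\]
parametrizes the part of $\HH^{p,q}$ where $\sca\xi\cdot<0$. In these coordinates $f_\xi=1/h$ and the metric is $(\sca{dw}{dw}+dh^2)/h^2$. The stabilizer of $\xi$ preserves $h$ and acts on $w$ by affine isometries.

Let $S=\{f_\xi=1\}\subset M$. The gradient flow parametrizes the horoball as $(w(u,h),h)$, with $u\in S$ and $h\geq1$. The vector $\partial_hw$ is orthogonal to the positive definite $(p-1)$-plane $\partial_uw(T_uS)$. Since $M$ is spacelike, it follows that $-1<\sca{\partial_hw}{\partial_hw}\leq0$.

Choose a smooth function $\kappa$ with $0\leq\kappa'\leq1$, equal to $h$ near $h=1$ and constant for $h\geq2$. Then $(w(u,\kappa(h)),h)$ is again a spacelike immersion. Doing this equivariantly in all cusps gives a $\rho$-equivariant spacelike immersion $\iota$ of $M$. For $h\geq2$ it has the form $(w(u),h)$, where $w:S\to V_0$ is spacelike.

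We now perturb. Let $\theta$ be a smooth function on $M$ whose $\Gamma$-translates form a locally finite partition of unity. The maps
\[\iota_k(x)=\sum_\gamma\theta(\gamma^{-1}x)\,\rho_k(\gamma)\,\iota(\gamma^{-1}x)\]
from $M$ to $V$ are $\rho_k$-equivariant, and converge to $\iota$ in $C^1_{\mathrm{loc}}$. Choose $e_k\to1$ in $G$ with $e_k\xi=\xi_k$. Then $P$ acts affinely on $V_0$ through $e_k^{-1}\rho_ke_k$. The same averaging on $S$ gives maps $w_k\to w$ equivariant for these actions. They are spacelike for large $k$, because $P\backslash S$ is compact.

Use the map $e_k\cdot(w_k(u),h)$ on $\{h\geq3\}$, and extend it equivariantly to the translates of this horoball. Use $\iota_k$ outside the translates of $\{h\geq2\}$. In between, interpolate with a cutoff function of $h$. Then rescale to land in the quadric.

The resulting map is $\rho_k$-equivariant. On the cocompact complement of the horoballs $\{h>3\}$ it is $C^1$-close to $\iota$ on a fundamental set, hence spacelike. In each horoball the induced metric is $(\sca{dw_k}{dw_k}+dh^2)/h^2$, which is Riemannian and complete.
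\end{proof}

\subsection{End of the proof of Theorem \ref{t.deform}}
It remains to check the hypothesis of Proposition \ref{p.open} when $\rho_k\to\rho$ in $\Hom_u(\Gamma,G)$ and $\rho$ is regular.

First, every isotropic vector $v$ fixed by $\rho(P^u)$ is a multiple of $\xi$. Indeed, $v$ is killed by the limit operators of $P^u$, whose kernel is $\xi^\perp$. The invariant function $f_v$ has a critical point $u$ on a horosphere, so $v-a\xi\in W_u$ for some $a$. This vector is isotropic, hence zero.

Let $E_k$ be the fixed space of the unipotent group $\rho_k(P^u)$. For large $k$ the invariant space $E_k^\perp$ is nonzero, so it contains a nonzero fixed vector. Thus $E_k\cap E_k^\perp$ is nonzero, totally isotropic and $\rho_k(P)$-invariant. By the previous paragraph all its lines converge to $\RR\xi$, so it is a line for large $k$. The finite group $P/P^u$ acts on this line by a character, which converges to the trivial one and so is eventually trivial.\qed

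\section{Conclusion}\label{s.conclusion}

We end with the limits of these results.

\begin{remark}
Theorem \ref{t.main} fails for $p=2$. Represent the group of a once-punctured torus by the holonomy of a thrice-punctured sphere. This representation is regular, with a round $\Lambda$. But it sends a loxodromic element to a unipotent one, whereas Proposition \ref{p.criterion} and Corollary \ref{c.conical}(1) would make a power of its image proximal.
\end{remark}

\begin{remark}
In the first assertion of Theorem \ref{t.main}, ``EGF'' cannot be replaced by ``relatively Anosov''. Suppose that $\Gamma\backslash\HH^p$ contains an embedded, non-compact, totally geodesic hypersurface of finite volume. Bend the Fuchsian representation along it in $\OO(p,2)$, with a small parameter $t\neq0$ \cite{JM}.

A path on a deep horosphere at $\xi$ crosses only walls through $\xi$. These are parallel, and the corresponding boosts fix the vector $\xi$. So the bent representation is regular by Proposition \ref{p.open}. A translation that crosses $m>0$ walls acts on $V_0$ with linear part a boost of parameter $\pm mt$. It is therefore not weakly unipotent.

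If there are more disjoint hypersurfaces than cusps, the bending parameters can be chosen, not all zero, so that these boosts cancel in every cusp. This gives paths in $\Hom_u(\Gamma,G)$, to which Theorem \ref{t.deform} applies for all time.
\end{remark}

We have not proved openness at representations whose cusp groups are not weakly unipotent. The analogy with \cite{CLT} suggests the following.

\begin{question}
Let $\Gamma$ be a lattice, $p\geq3$. Is regularity an open condition among the representations that send unipotent elements to elements with positive real eigenvalues?
\end{question}

By Theorems \ref{t.main} and \ref{t.deform}, a positive answer would give connected components of this larger space consisting of EGF representations.

\end{document}
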